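# Sharp bounds on the critical current of topologically defected vortex lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors, the largest critical current that a weakly pinned two-dimensional vortex polycrystal can have, whatever its history. The lattice is an isotropic elastic medium with edge dislocations, in a Gaussian pinning potential of amplitude $\varepsilon$. For grain size $R$ and dislocation spacing $D$ along the boundaries, we prove that the largest critical force is of order $(\varepsilon/R)\ln^2(2R/D)$. This holds when $R$ is below the Larkin length by a logarithmic factor. The upper bound covers boundaries of any shape, and it is attained by low-angle tilt boundaries adapted to the pins. For field-cooled states we also prove an upper bound with two branches, one linear in the pin density and one growing as its square root.

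---

The current that a type II superconductor carries without dissipation depends on how its vortex lattice was prepared [1]. Field-cooled (FC) samples sustain larger currents than samples annealed by a drive [2], and the excess is attributed to topological defects. Collective pinning theory [3] treats a lattice without such defects. In two dimensions it predicts a critical force proportional to $f_0^2n_p/c_{66}$, where $f_0$ and $n_p$ are the strength and density of the pins and $c_{66}$ is the shear modulus. Dislocations are usually included by identifying the size of a correlated domain with their mean distance [4–6], which gives a force proportional to $f_0(n_pn_d)^{1/2}$ at dislocation density $n_d$.

In FC lattices, however, dislocations tend to form grain boundaries (GBs) [7]. Moretti and Miguel [8] simulated such polycrystals. They found that the critical current $J_c$ grows linearly with $n_p$ while the grains shrink, and as $n_p^{1/2}$ once the grain size saturates. They explained this by taking $J_c$ proportional to scaling estimates for the depinning stress of one GB [9]. Their law does not contain the grain size, and its square-root branch involves an undetermined modulus of the polycrystal. To our knowledge, the existing results for defected lattices, including the later study [10], rest on scaling arguments or simulations.

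In this Letter we prove matching upper and lower bounds on the largest current that a given amount of GBs and dislocations can support. We use the framework of the GB theory, linear elasticity with dislocations, and assume no depinning mechanism. The result differs by unbounded factors both from the estimate based on the dislocation distance and from the estimate that treats grains as rigid domains.

Lengths are measured in vortex spacings and stresses in units of $c_{66}$. The ratio $s=c_{66}/c_{11}\in(0,1)$ is fixed. The sample is a torus whose side $L$ is a power of two, and we put $N=L^2$ and $\Lambda=\ln L$. The centers $r$ of its unit squares are called sites. Displacements are defined modulo the triangular lattice $\mathcal B$, oriented so that it contains $e_y$.

The displacement is $u=U+w$, where $w$ is single valued and $U$ is the field of the dislocations. We call $U$ the *structure*. It has finitely many dislocations $z_i$, none at a site, with unit Burgers vectors $b_i\in\mathcal B$. Its distortion $\beta=\nabla U$ is integrable, has mean of norm at most 1, and obeys

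$$\operatorname{curl}\beta=\sum_i b_i\delta_{z_i},\qquad \operatorname{div}\sigma(\beta)=0,\qquad \sigma(\beta)=\beta+\beta^T+(s^{-1}-2)(\operatorname{tr}\beta)\mathbb 1. \tag{1}$$

The field $w$ lives on the sites, where derivatives are finite differences. Its energy is

$$H=\tfrac12\,w\cdot\mathcal Aw+H_{\rm pin}-F\cdot\sum_r w_r,\qquad H_{\rm pin}=-\varepsilon\operatorname{Re}\sum_{\alpha,r}h_{\alpha r}e^{iG_\alpha\cdot u_r},$$

with $w\cdot\mathcal Aw=\sum_r[|\nabla w|^2+(s^{-1}-1)(\operatorname{div}w)^2]$. The $G_\alpha$ are three shortest reciprocal vectors at $120^\circ$, and the $h_{\alpha r}$ are independent standard complex Gaussians. This is the usual lowest-harmonic description of dense weak pins [11], with $\varepsilon\propto f_0n_p^{1/2}$. The Lorentz force $F$ is proportional to the current. An *equilibrium* is a solution of

$$\mathcal Aw=F+f,\qquad f_r=-\varepsilon\sum_\alpha G_\alpha\operatorname{Im}\big(h_{\alpha r}e^{iG_\alpha\cdot u_r}\big). \tag{2}$$

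An equilibrium is a *pinned state* if the Hessian of $H$ in $w$ is positive definite and the stress on each dislocation is at most a fixed Peierls stress $\sigma_P>0$. That stress is the regular part of $\sigma(\beta)$ plus $\sigma(\nabla w)$ at a nearest site.

Let $\mathcal P(R,\nu)$ be the set of structures with at most $\nu N/R^2$ dislocations, all lying on some connected set of length at most $4N/R$. A polycrystal with grain size $R$ and dislocation spacing $D$ has $\nu\sim R/D$. The GB network may have any shape and may depend on the pins.

To describe field cooling, let $\pi$ be any probability law for $(U,w)$ that does not depend on the pins and has $U\in\mathcal P(R,\nu)$. An example is a constrained Gibbs law of the clean sample. An *FC structure* is drawn from $\pi$ reweighted by $e^{-H_{\rm pin}/T_f}$, where $T_f$ is the temperature at which the dislocations freeze. We write $F_c(U)$ for the supremum of $|F|$ over equilibria with structure $U$.

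**Theorem.** *There are positive constants $c,C,L_0$, depending only on $s$ and $\sigma_P$, such that the following holds for $L\ge\max(L_0,1/\varepsilon)$ and $1\le\nu\le R\le L$.*

*(a) With probability at least $1-1/L$, every $U\in\mathcal P(R,\nu)$ has*

$$F_c(U)\le C\,\frac{\varepsilon}{R}\ln^2(2\nu)+C\varepsilon^2\Lambda^{3/2}.$$

*(b) If $\varepsilon R\Lambda^9\le1$, then with probability at least $1-1/L$ some $U\in\mathcal P(R,\nu)$ has a pinned state for every force with*

$$|F|\le c\,\frac{\varepsilon}{R}\ln^2(2\nu).$$

*(c) An FC structure satisfies*

$$\mathbb E\,F_c(U)\le C\min\Big\{\frac{\varepsilon^2}{T_f},\ \frac{\varepsilon}{R}\ln^2(2\nu)\Big\}+C\varepsilon^2\Lambda^{3/2}.$$

In our units the Larkin length is $1/\varepsilon$. Under the condition in (b) the last term of (a) is negligible. The largest force $F^*$ sustained by a pinned state in $\mathcal P(R,\nu)$ therefore obeys

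$$F^*\asymp\frac{\varepsilon}{R}\,\ln^2(2\nu), \tag{3}$$

where $\asymp$ denotes equality up to constant factors.

Equation (3) makes quantitative the idea of Ref. [8] that a polycrystal adjusts to disorder better than a crystal. Consider a square of side $d$ at distance $d$ from a GB. Rearranging the GB can produce about $\exp(\ln^2\nu)$ distinguishable phase patterns in this square, and the best one gains a force $\varepsilon d\ln\nu$. Each of the roughly $\ln\nu$ scales between $D$ and $R$ thus contributes $(\varepsilon/R)\ln\nu$ per unit area.

We now turn this picture into a proof. The *width* of a set $S$ of functions on the sites is $\mathcal W(S)=\mathbb E\sup_{g\in S}|\sum_rh_rg_r|$. It is unchanged when $S$ is multiplied by a fixed phase factor. We use the following standard facts [12].

- *Concentration.* The supremum exceeds $\mathcal W(S)+t\sup\|g\|_2$ with probability at most $e^{-t^2}$. Hence a union of $k$ sets has width at most the largest of their widths plus $C\sqrt{\ln k}\,\sup\|g\|_2$.
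- *Dudley's bound.* If $S$ is covered by $\mathcal N(t)$ balls of $\ell^2$ radius $t$, then $\mathcal W(S)\le\inf\|g\|_2+C\int_0^\infty\sqrt{\ln\mathcal N(t)}\,dt$.
- *Sudakov's bound.* For $k$ functions at mutual $\ell^2$ distance at least $t$, one has $\mathbb E\max\operatorname{Re}\sum h_rg_r\ge ct\sqrt{\ln k}$.
- *Product rule.* For uniformly bounded sets, $\mathcal W(SS')\le C[\mathcal W(S)+\mathcal W(S')]$. This follows from the Sudakov–Fernique inequality.
- *Volume bound.* A ball of radius $\rho$ in an $n$-dimensional normed space is covered by $(1+2\rho/t)^n$ balls of radius $t$.

We also split fields smoothly into dyadic shells of wave number $\kappa$, each containing at most $CN\kappa^2$ modes. A Fourier multiplier supported in $|k|\le C\kappa$, whose $j$th derivatives are $O(a\kappa^{-j})$, has a kernel of $L^1$ norm $O(a)$. We call this the kernel bound. Below, $G$ is any of the $G_\alpha$, and $3Q$ is the concentric triple of a square $Q$.

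The first step adapts the Kolmogorov–Tikhomirov count of analytic functions [13].

**Lemma 1.** *Let $Q$ be a dyadic square of side $\ell\ge1$, and let $V$ range over solutions of $\operatorname{div}\sigma(\nabla V)=0$ in $3Q$. Restrict all functions to the sites of $Q$.*

*(i) The functions $e^{iG\cdot V}$ with $\int_{3Q}|\nabla V|\le A\ell$ have width at most $C\ell\ln(2+A)$.*

*(ii) The functions $(e^{iG\cdot V}-1)/\delta$ with $|V|+\ell|\nabla V|\le\delta$ on $3Q$ have width at most $C\ell$.*

*Proof.* Center $Q$ at $z=0$. There are holomorphic $\chi,\psi$ with [14]

$$V_x+iV_y=\varkappa\chi-z\overline{\chi'}-\overline\psi,\qquad\varkappa=\frac{1+s}{1-s}>1.$$

The $z$ derivative is $\varkappa\chi'-\overline{\chi'}$, so $|\chi'|\le C|\nabla V|$. The $\bar z$ derivative then controls $\psi'$. By the mean value property, $|\chi'|+|\psi'|\le CA/\ell$ for $|z|\le\ell$.

Cauchy's estimate bounds the homogeneous term of $V$ of degree $j\ge1$ by $CA2^{-j/2}$ on $Q$. This term lies in a fixed space of real dimension at most 4. For accuracy $\eta\le1$, truncate at degree $C\ln[(2+A)/\eta]$, round the remaining terms, and round the constant term modulo $\mathcal B$. This gives a net in the maximum norm with at most $\exp\{C\ln^2[(2+A)/\eta]\}$ elements, and Dudley's bound gives (i). For (ii), apply the same count to $V/\delta$, which is bounded and has $A\le9$. ∎

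**Lemma 2.** *The functions $e^{iG\cdot U}$ with $U\in\mathcal P(R,\nu)$ have width at most $C(N/R)\ln^2(2\nu)+C\sqrt{N\Lambda}$.*

*Proof.* Put $n=\nu N/R^2$. By Eq. (1), $\beta$ minus its mean is obtained from the Burgers density by a multiplier of degree $-1$. Its part in shell $\kappa$ therefore has $L^1$ norm at most $Cn/\kappa$. The shells with $\kappa\ge1/R$ together contribute at most $CnR$.

For each $\kappa<1/R$, cover the possible values of that part to accuracy $nR\cdot\kappa R$. The logarithm of the total number of balls is at most

$$C\sum_{\kappa<1/R}N\kappa^2\ln[1+C(\kappa R)^{-2}]\le CN/R^2.$$

Cover the mean of $\beta$ to accuracy $1/R$. This divides $\mathcal P(R,\nu)$ into at most $\exp(CN/R^2+C\Lambda)$ groups, within each of which distortions differ by at most $C\nu N/R$ in $L^1$. The union over groups adds $CN/R+C\sqrt{N\Lambda}$ to the width. It is thus enough to fix $U_0$ in one group and to treat $V=U-U_0$ with $U$ in the same group.

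Start with the largest dyadic squares of side at most $R$. Subdivide $Q$ whenever its side exceeds 1 and $3Q$ contains a dislocation of $V$. There are at most $2n$ such dislocations, and they lie on two connected sets of length at most $4N/R$. The number of final squares of side $\ell$ is therefore at most

$$n_\ell=C\min\{n,\ N/(R\ell)\}.$$

Put $A_Q=\ell^{-1}\int_{3Q}|\nabla V|$. Apply Lemma 1(i), concentration, and a union bound over $A=1,e,e^2,\dots$. This gives, for every dyadic $Q$, a variable $Y_Q\ge0$ that does not depend on $V$ and satisfies $\mathbb P(Y_Q>t)\le2e^{-t^2}$. Whenever $Q$ is final,

$$\Big|\sum_{r\in Q}h_re^{iG\cdot V(r)}\Big|\le\ell\,[C\ln(2+A_Q)+Y_Q].$$

For $\ell=1$ this holds even next to a dislocation, since the left side is $|h_r|$.

Let $\tau_\ell=\ln(2\nu R/\ell)$. Over the final squares of side $\ell$ we have $\sum A_Q\le C\nu N/(R\ell)\le Cn_\ell\nu R/\ell$. Concavity then gives $\sum\ln(2+A_Q)\le Cn_\ell\tau_\ell$. Moreover,

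$$\sum_{\rm final}Y_Q\le2n_\ell\tau_\ell+\sum_{\rm all}(Y_Q-2\tau_\ell)_+ .$$

The last sum runs over all dyadic squares of side $\ell$, so it does not involve $V$. Its mean is at most $C(N/\ell^2)e^{-2\tau_\ell}\le Cn_\ell$. The width of the group is thus at most

$$C\sum_\ell\ell\,n_\ell\tau_\ell\le C\frac NR\sum_{\ell\le R}\min\Big\{\frac{\nu\ell}R,1\Big\}\ln\frac{2\nu R}{\ell}\le C\frac NR\ln^2(2\nu).\qquad∎$$

Next we control the elastic response $w$, simultaneously for all equilibria.

**Lemma 3.** *Let $\mathcal U$ be a nonrandom family of structures whose factors $e^{iG_\alpha\cdot U}$ have width at most $N\zeta$ for each $\alpha$. For every $t\ge0$, with probability at least $1-e^{-Nt^2}/L$,*

$$\sup_{U\in\mathcal U}F_c(U)\le C\varepsilon\,(\zeta+t+\varepsilon\Lambda^{3/2}).$$

*Proof.* Summing Eq. (2) gives $F=-N^{-1}\sum f_r$. Put $k_0=C_0\varepsilon\Lambda\ge\Lambda/L$, with $C_0\ge1$ chosen below. If $t\ge1$ or $k_0\ge1$, the claim follows from $|F|\le C\varepsilon N^{-1}\sum|h_{\alpha r}|$ and concentration. Otherwise we may assume $\max|h_{\alpha r}|\le2L$, which fails with probability at most $3Ne^{-4N}$.

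Split $w=w^<+w^>$ smoothly at wave number $k_0$, and put $X=\|\nabla w^>\|_1/N$. We estimate three widths.

First, $w^<$ lies in a space of dimension $CNk_0^2$. By Eq. (2) it differs from its mean by at most $L^C$, and the mean matters only modulo $\mathcal B$. The volume bound and Dudley's bound place $e^{iG\cdot w^<}$ in a nonrandom set of width $CNk_0\Lambda^{1/2}$.

Second, the functions with $|g|\le1$ and $\|\nabla g\|_1\le CNX$ have width at most $C\sqrt N+C\Lambda NX$. Indeed, with $\langle g\rangle$ the spatial mean,

$$\sum hg=\langle g\rangle\sum h+\sum\nabla(-\Delta)^{-1}h\cdot\nabla g.$$

The entries of $\nabla(-\Delta)^{-1}h$ have variance at most $C\Lambda$, so their expected maximum is at most $C\Lambda$.

Third, let $\mathcal A_>^{-1}$ be the high wave number part of $\mathcal A^{-1}$. Let $\mathcal V$ consist of the constant 1 and the components of $k_0\mathcal A_>^{-1}\operatorname{div}j$ with $\|j\|_\infty\le1$. By the kernel bound these functions are bounded by $C$. By duality and the same variance estimate, $\mathcal W(\mathcal V)\le CNk_0\Lambda^{1/2}$.

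Now apply the product rule to $e^{iG\cdot U}e^{iG\cdot w^<}e^{iG\cdot w^>}v$. Use concentration and a union bound over the $O(\Lambda)$ dyadic values of $\|\nabla e^{iG\cdot w^>}\|_1/N$ above $1/L$. With the stated probability, every equilibrium and every $v\in\mathcal V$ satisfy

$$\frac1N\Big|\sum_rf_rv_r\Big|\le C\varepsilon\,(\zeta+t+k_0\Lambda^{1/2}+\Lambda X), \tag{4}$$

with $C$ independent of $C_0$.

Since $\nabla w^>=\nabla\mathcal A_>^{-1}f$, duality bounds $k_0X$ by a constant times the right side of Eq. (4). For large $C_0$ this gives $\Lambda X\le\zeta+t+k_0\Lambda^{1/2}$. Taking $v=1$ finishes the proof. ∎

Lemmas 2 and 3 with $t=0$ prove part (a), because $1/L\le\varepsilon$. Integrating over $t$ gives the second branch of (c).

For the first branch we use an information bound of the kind that Russo and Zou applied to selection bias [15]. Let $\mathcal K$ be the relative entropy of the joint FC law of $(h,U,w)$ with respect to the product of the Gaussian law and $\pi$. Denote averages under this product by $\mathbb E_0$. The entropy inequality states that $\mathbb E\Phi\le\mathcal K+\ln\mathbb E_0e^\Phi$.

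Under the product law, $H_{\rm pin}$ is a centered Gaussian of variance $3N\varepsilon^2/2$. The entropy inequality therefore gives $-\mathbb EH_{\rm pin}\le(3N\varepsilon^2\mathcal K)^{1/2}$. By Jensen's inequality the logarithm of the FC normalization has nonnegative mean, so $\mathcal K\le-\mathbb EH_{\rm pin}/T_f$. Hence $\mathcal K\le3N\varepsilon^2/T_f^2$.

Apply Lemma 3 to a single structure, with $\zeta=1/L$. It shows that $\tau=[F_c(U)/(C\varepsilon)-2\varepsilon\Lambda^{3/2}]_+$ satisfies $\mathbb E_0e^{N\tau^2/2}\le2$. Thus $\mathbb E\tau^2\le2(\mathcal K+\ln2)/N$, and (c) follows.

To prove (b) we build the polycrystal. The class $\mathcal P(R,\nu)$ contains $\mathcal P(R',\nu')$ whenever $R'\ge R$ and $\nu'/R'^2\le\nu/R^2$. After enlarging $R$ and $\nu$ by bounded factors, we may thus assume that $R$ is a power of 2 and that $\nu\le R$ is a power of 4 above a large constant $\nu_0$. The hypothesis becomes $\varepsilon R\Lambda^9\le C(\nu_0)$. Constants are chosen in the order $A_0,B,\nu_0,L_0$.

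Let $M\asymp\ln\nu$ be the largest integer with $\Gamma:=(3A_0)^M\le\nu^{1/8}$. The *scales* are the numbers $d=R/B^i$ between $R\nu^{-1/4}$ and $R\nu^{-1/8}$, where $B\ge12A_0$ is a power of 2. Their number is of order $\ln\nu$.

For a scale $d$ and $z=x+iy$ with $y\ge0$, define

$$\omega=\frac d{z+id},\qquad\varphi_a=A_0^M\sum_{j=M}^{2M-1}a_j\omega^j,\qquad a_j\in\{0,\dots,2^M-1\},$$

$$V_a=\big(-s\operatorname{Im}\varphi_a-(1-s)\,y\operatorname{Re}\varphi_a',\ \ \operatorname{Re}\varphi_a+(1-s)\,y\operatorname{Im}\varphi_a'\big).$$

There are $2^{M^2}$ such *patterns*. Substitution shows that $\operatorname{div}\sigma(\nabla V_a)=0$, and that $\sigma_{xy}=0$ on $y=0$. Extend $V_a$ to $y<0$ with its first component even and its second odd, and extend $|\omega|$ evenly. The traction is then continuous across $y=0$, and the displacement jumps by $2\operatorname{Re}\varphi_a\,e_y$. Since $\omega'=-\omega^2/d$ and $|y\omega|\le d$, for large $M$ we have

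$$|\nabla^kV_a|\le\Gamma d^{-k}|\omega|^{M+k}\quad(k\le2),\qquad|\omega|\le\min\{1,d/|z|\}. \tag{5}$$

The *target* of a pattern is the square $T=[0,d)\times[2d,3d)$.

**Lemma 4.** *For suitable $A_0=A_0(s)$ and large $\nu_0$, the functions $e^{iG\cdot V_a}$ on the sites of $T$ have mutual $\ell^2$ distances at least $cd$.*

*Proof.* Rescale to $d=1$. For $a\ne a'$ put $\varphi=\varphi_a-\varphi_{a'}$ and $\theta=G\cdot(V_a-V_{a'})$. Then $\theta=\operatorname{Re}(\gamma_1\varphi+\gamma_2y\varphi')$ with constants $\gamma_1,\gamma_2$, where $|\gamma_2|=(1-s)|G|$. It follows that $|\nabla\Delta\theta|=2|\gamma_2\varphi'''|$.

The function $\varphi'''$ is a polynomial in $\omega$ of degree at most $2M+2$, whose leading coefficient has modulus at least $A_0^M$. The set $\omega(T)$ contains a fixed disc, so Cauchy's estimate gives $\sup_T|\varphi'''|\ge(A_0/C)^M$.

Each component of $\nabla\theta$ has the form $p(x,y)/|z+i|^{4M+2}$, with $p$ a real polynomial of degree at most $4M+2$. By Markov's inequality for derivatives of polynomials, one of these polynomials has $\sup_T|p|\ge(A_0/C)^M$.

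The planar Remez inequality [16] states that $\sup_T|p|\le(8|T|/|E|)^{\deg p}\sup_E|p|$ for measurable $E\subset T$. Hence $|\nabla\theta|\ge(A_0/C_1)^M$ on at least half of $T$, with $C_1=C_1(s)\ge1$. Choose $A_0=6C_1^2$. By Eq. (5), at these points

$$\sup|\nabla^2\theta|\le C2^{-M}|\nabla\theta|^2 .$$

On the disc of radius $1/|\nabla\theta|$ about such a point, $\theta$ is within $C2^{-M}$ of an affine function with oscillation 2. The mean of $|e^{i\theta}-1|^2$ over the disc is therefore at least $c$. These radii tend to zero as $M$ grows. By Vitali's covering lemma, disjoint discs of this kind inside $T$ cover a fixed fraction of $T$. Thus $\int_T|e^{i\theta}-1|^2\ge c$.

In the original units, $\theta$ varies by at most $C\Gamma/d\le C\nu^{-5/8}$ across a unit square. The same bound therefore holds for the mean over sites. ∎

We place walls on the lines $y=kR$ and twin walls on the lines $y=kR-R/2$. Put $D_0=R/\sqrt\nu\ge\sqrt\nu$. Let $U^{\rm rot}$ rotate the strip between wall $k$ and its twin by the angle $(-1)^k/D_0$. Its first component is continuous. Its second is $(-1)^kx/D_0$ in that strip and zero between strips. This field is stress free and periodic modulo $\mathcal B$.

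On each wall and for each scale $d$, we center a pattern at every multiple of $Bd$. We subtract a copy of it centered on the twin wall and add all periodic images. The targets above the walls $y=kR$ are disjoint dyadic squares. We first show that every choice of the labels $a$ leads to an admissible structure.

The total jump is $t(x)e_y$ across a wall and $-t(x)e_y$ across its twin. By Eq. (5),

$$\big|\,|t'|-1/D_0\big|\le C\nu^{-1/8}/D_0,\qquad|t''|\le D_0^{-2}.$$

On each interval where $t$ runs between consecutive integers, replace it by a single unit step. Place the step so that the integral over the interval is unchanged. This changes the jump by a derivative $E'$, where $|E|\le2D_0$ and $E$ vanishes at the ends of the intervals.

The corresponding correction $U^{\rm err}$ is the convolution of $E$ with a kernel that is homogeneous of degree $-2$ and smooth away from the origin. A wall and its twin together have a kernel of size $O(R/|z|^3)$ for $|z|\ge R$, so the sum over walls converges. At distance at least $d$ from all walls,

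$$|U^{\rm err}|+d\,|\nabla U^{\rm err}|\le CD_0/d\le C\nu^{-1/4}. \tag{6}$$

The resulting field $U$ has integer jumps, so it is a structure. Its mean distortion vanishes because the twins have opposite jumps and the rotations alternate. Each wall is a tilt boundary of equal dislocations with spacing comparable to $D_0$. There are $2\sqrt\nu N/R^2$ dislocations, and the walls together with one vertical line have length at most $3N/R$. Hence $U\in\mathcal P(R,\nu)$.

The stress that $U$ exerts on a dislocation is at most $C/D_0$. For the patterns this follows from Eq. (5). For the part of $U^{\rm err}$ coming from nonadjacent intervals and other walls, it follows from the $|z|^{-3}$ decay of the stress kernel. The three nearest intervals contribute two dislocations at distance at least $cD_0$, and a Cauchy-type integral of $t'$ bounded by $C(\|t'\|_\infty+D_0\|t''\|_\infty)$. For large $\nu_0$ the total is below $\sigma_P/2$.

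We choose the labels from the largest scale downwards, as in the multiscale constructions for optimal matchings and random fields [17]. At each scale, assign the targets along a wall alternately to $\alpha=1$ and $\alpha=2$. For a target $T$, let $U^{\rm old}$ be $U^{\rm rot}$ plus all patterns of larger scale, with their twins and images. Choose the label that maximizes the real part of

$$S_T(a)=\sum_{r\in T}h'_re^{iG_\alpha\cdot V_a(r)},\qquad h'_r=h_{\alpha r}e^{iG_\alpha\cdot U^{\rm old}(r)},$$

and call the selected sum $S_T$.

The field $U^{\rm old}$ depends only on pins in larger targets. The variables $h'_r$, over all targets, are therefore independent standard Gaussians. Sudakov's bound and Lemma 4 give

$$\mathbb E\operatorname{Re}S_T\ge c\,dM. \tag{7}$$

On $3T$ we have $U=U^{\rm old}+V_a+V$, where $V$ consists of $U^{\rm err}$ and the remaining patterns of scale at most $d$. On $3T$ each of these patterns has $|\omega|\le2/B$, and the sum of their $|\omega|^3$ is bounded. Equations (5) and (6) then give

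$$|V|+d|\nabla V|\le\delta:=C(2^{-M}+\nu^{-1/4}).$$

Put $\xi_{\alpha r}=\varepsilon h_{\alpha r}e^{iG_\alpha\cdot U(r)}$. Lemma 1(ii) and a union over the labels give

$$\Big|\varepsilon^{-1}\sum_{r\in T}\xi_{\alpha r}-S_T\Big|\le\delta Z_T,$$

where $Z_T$ depends only on the $h'_r$ in $T$. Both $S_T$ and $Z_T$ have sub-Gaussian norm at most $CdM$. The $h_{\alpha r}$ not used in the selection are independent of $U$, so the corresponding $\xi_{\alpha r}$ are independent centered Gaussians.

For $\alpha=1,2$, let $\mu_\alpha$ be $\varepsilon/R^2$ times the sum of $\mathbb ES_T$ over the targets assigned to $\alpha$ in one $R\times R$ cell. Put $\mu_3=0$. There are $R/(2Bd)$ such targets at each scale, so Eq. (7) gives

$$|\mu_1|\asymp|\mu_2|\asymp m:=\frac\varepsilon R\ln^2\nu .$$

Since $G_1$ and $G_2$ are linearly independent, a constant translation of $U$ makes $\mu_1$ and $\mu_2$ positive.

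Fix a power of two $\ell_0\in[R\Lambda,2R\Lambda)$. We need two estimates on dyadic squares. Each fails with probability at most $CL^{-4}$ per square, so all of them hold together with probability at least $1-1/L$.

The first concerns squares of side $\ell_0$. The targets in such a square are disjoint, so $\sum d^2\le\ell_0^2$. By Hoeffding's inequality, the sums of $S_T$, of $Z_T$ and of the unused $\xi_{\alpha r}/\varepsilon$ are within $CM\ell_0\Lambda^{1/2}$ of their means. The average of $\xi_\alpha$ over the square is therefore within $\delta'm$ of $\mu_\alpha$, where $\delta'=C(\delta+\Lambda^{-1/2})$.

The second states that every dyadic square $Q$ of side $\ell\le\ell_0$ satisfies

$$\Big|\sum_{r\in Q}\xi_{\alpha r}\Big|\le C\varepsilon\,\ell\,(1+\ell/R)\Lambda^2. \tag{8}$$

The unused variables contribute at most $C\varepsilon\ell\Lambda^{1/2}$. If $Q$ lies in a target, Lemma 1(i) and a union over the labels give $C\varepsilon\ell(M+\Lambda^{1/2})\le C\varepsilon\ell\Lambda$. Otherwise we add this bound over the targets inside $Q$. There are at most $C\Lambda$ scales, and at each one the sides of these targets sum to at most $C\ell(1+\ell/R)$. This proves Eq. (8).

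A function with zero mean on a square of side $\ell$, bounded by $b$, is the divergence of a field on the internal bonds bounded by $C\ell b$. To see this, subtract the row means and sum along rows, then sum the row means along columns. Apply this to the differences between successive dyadic averages of $\xi_\alpha$, up to side $\ell_0$. With Eq. (8) we obtain

$$\xi_\alpha=\mu_\alpha+\rho_\alpha+\operatorname{div}j_\alpha,\qquad\|\rho_\alpha\|_\infty\le\delta'm,\qquad\|j_\alpha\|_\infty\le C\varepsilon\Lambda^3\le q\sqrt m, \tag{9}$$

where $q=C(\nu_0)\Lambda^{-3/2}$ by the hypothesis on $\varepsilon R$. On large scales, the random pins thus act on this polycrystal like a commensurate potential of strength $m$.

It remains to solve Eq. (2) and to check stability. The matrix $\mathsf M=\sum_\alpha\mu_\alpha G_\alpha\otimes G_\alpha$ has both eigenvalues comparable to $m$, and $L^{-2}\le m\le1$. With $g_\alpha=e^{iG_\alpha\cdot w}$, Eq. (2) becomes

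$$(\mathcal A+\mathsf M)w=F+\sum_\alpha G_\alpha\Big[\mu_\alpha\big(G_\alpha\!\cdot w-\sin(G_\alpha\!\cdot w)\big)-\operatorname{Im}\big(\rho_\alpha g_\alpha+g_\alpha\operatorname{div}j_\alpha\big)\Big]. \tag{10}$$

Apply the kernel bound, treating $|k|\le\sqrt m$ as one shell. The kernel of $(\mathcal A+\mathsf M)^{-1}$ and its first and second differences have $\ell^1$ norms at most $C/m$, $C/\sqrt m$ and $C\Lambda$, respectively.

Consider the ball $\|w\|_\infty+m^{-1/2}\|\nabla w\|_\infty\le\eta\le1$. Write $g\operatorname{div}j=\operatorname{div}(gj)-j\cdot\nabla g$, with the usual lattice shifts. On this ball the right side of Eq. (10) is a term bounded by $|F|+Cm(\eta^3+\delta'+q)$, plus the divergence of a field bounded by $Cq\sqrt m$. Applying $(\mathcal A+\mathsf M)^{-1}$ gives a field whose norm is at most

$$C\,(|F|/m+\eta^3+\delta'+q\Lambda).$$

The constant here is independent of $\nu_0$. Fix a small $\eta$, and then take $\nu_0$ and $L_0$ large. For $|F|\le c\eta m$ the ball is mapped into itself, and Brouwer's theorem provides an equilibrium.

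Its Hessian in a direction $v$ is

$$v\cdot\mathcal Av+\sum_{\alpha,r}\operatorname{Re}(\xi_\alpha g_\alpha)(G_\alpha\cdot v)^2 .$$

Insert Eq. (9), use $\cos(G_\alpha\cdot w)\ge\frac12$, and sum the divergence term by parts. The Hessian is then at least

$$\|\nabla v\|_2^2+(c-C\delta')m\|v\|_2^2-Cq\big(m\|v\|_2^2+\|\nabla v\|_2^2\big),$$

which is positive for $v\ne0$. Finally, the stress due to $w$ is at most $C\sqrt m\le\sigma_P/2$ for large $L_0$. The equilibrium is a pinned state, and the theorem is proved. ∎

We can now compare Eq. (3) with the earlier estimates. Any $N/R^2$ points can be joined by a connected set of length at most $4N/R$, made of horizontal lines, one vertical line and short spurs. The class $\mathcal P(n_d^{-1/2},1)$ therefore contains every structure of dislocation density at most $n_d$. For $\varepsilon^2\Lambda^{18}\le n_d\le1$, the optimum over all such structures is $F^*\asymp\varepsilon n_d^{1/2}$. The rule of Refs. [4–6] is thus the case $\nu=1$ of the theorem. For a polycrystal that rule exceeds the optimum by a factor of order $\sqrt\nu/\ln^2(2\nu)$, while the rigid-grain estimate $\varepsilon/R$ falls short of it by a factor of order $\ln^2(2\nu)$.

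At fixed grain geometry, Eq. (3) grows as $f_0n_p^{1/2}$. It is a square-root law like that of Ref. [8], but its prefactor is set by the measurable lengths $R$ and $D$, and no modulus of the polycrystal appears. If the grains shrink as $R\propto1/\varepsilon$ at fixed $\nu$, within the range of (b), the same formula grows as $f_0^2n_p$. The optimum then crosses over exactly where the grain size saturates, as the simulated currents do. Part (c) gives a ceiling with the same two branches, without any assumption on how $R$ depends on $n_p$.

The theorem also measures the possible size of memory effects. Part (a) with $R=L$ and $\nu=1$ bounds the critical force of a crystal by $C\varepsilon^2\Lambda^{3/2}$. Part (c) with $T_f\to\infty$ gives the same bound, on average, for GBs placed without regard to the pins and held fixed. Adapted GBs exceed it by a factor of order $\ln^2(2\nu)/(\varepsilon R\Lambda^{3/2})$, which is large throughout the range of (b).

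These results concern the elastic model (1)–(2), rather than the particle dynamics simulated in Ref. [8], and the constants are not optimized. The upper bounds use only force balance, whereas (b) needs a nonzero Peierls stress. Part (c) is only an upper bound, and it assumes that the dislocations stay frozen while the current is raised. It also shows that field cooling does not reach the optimum (3) when $T_f\gg\varepsilon R$.

In conclusion, we have determined the order of the largest critical current of a weakly pinned vortex polycrystal as a function of pin density, grain size and dislocation spacing. It is set by the number of distinct displacement patterns that the boundaries can impose on the grain interiors. The bound holds for every history, so it can be compared with any experiment or simulation that records both the critical current and the positions of the dislocations.

---

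[1] G. Blatter et al., Rev. Mod. Phys. **66**, 1125 (1994).

[2] W. Henderson et al., Phys. Rev. Lett. **77**, 2077 (1996).

[3] A. I. Larkin and Yu. N. Ovchinnikov, J. Low Temp. Phys. **34**, 409 (1979).

[4] S. J. Mullock and J. E. Evetts, J. Appl. Phys. **57**, 2588 (1985).

[5] C. J. Olson, C. Reichhardt and S. Bhattacharya, Phys. Rev. B **64**, 024518 (2001).

[6] J. P. Rodriguez and M. P. Maley, arXiv:cond-mat/0602651.

[7] Y. Fasano et al., Phys. Rev. B **66**, 020512 (2002); M. Chandran, R. T. Scalettar and G. T. Zimányi, Phys. Rev. B **69**, 024526 (2004).

[8] P. Moretti and M.-C. Miguel, arXiv:0811.2718.

[9] P. Moretti et al., Phys. Rev. B **69**, 214103 (2004); P. Moretti, M.-C. Miguel and S. Zapperi, arXiv:cond-mat/0412437.

[10] P. Moretti and M.-C. Miguel, arXiv:0909.1099.

[11] T. Giamarchi and P. Le Doussal, Phys. Rev. B **52**, 1242 (1995).

[12] M. Ledoux and M. Talagrand, *Probability in Banach Spaces* (Springer, 1991); R. Vershynin, *High-Dimensional Probability* (Cambridge University Press, 2018).

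[13] A. N. Kolmogorov and V. M. Tikhomirov, Uspekhi Mat. Nauk **14**(2), 3 (1959).

[14] N. I. Muskhelishvili, *Some Basic Problems of the Mathematical Theory of Elasticity* (Noordhoff, 1953).

[15] D. Russo and J. Zou, arXiv:1511.05219.

[16] Yu. A. Brudnyi and M. I. Ganzburg, Math. USSR Izv. **7**, 345 (1973).

[17] M. Ajtai, J. Komlós and G. Tusnády, Combinatorica **4**, 259 (1984); J. Ding and M. Wirth, Duke Math. J. **172**, 1781 (2023).
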